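\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Infinitely Many Ornstein--Uhlenbeck Modes with a Common L\'evy Noise: a Criterion for Exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ornstein--Uhlenbeck--Cauchy process is exact: every probability density relaxes to equilibrium in the $L^1$-norm. We let one scalar L\'evy noise drive infinitely many damped modes, $du_n=-\lambda_nu_n\,dt+dZ$, and find a necessary and sufficient condition for exactness. It covers all rates $0<\lambda_1<\lambda_2<\dots$ and all noises that admit an equilibrium. If an explicit series converges, the process is strong Feller and relaxes in total variation from every initial state. If it diverges, the present state determines the entire past of the noise, and the dynamics is mixing but not exact. For Cauchy noise the criterion reduces to the M\"untz condition $\sum1/\lambda_n<\infty$. For the heat equation forced at one end by a pure jump noise, the threshold lies at about $(\log 1/\eps)^{1/2}$ jumps larger than $\eps$ per unit time.
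\end{abstract}

\section{Motivation}

A damped system in contact with a random medium is expected to forget how it was prepared. It may do so in two ways. Under a mixing dynamics the averages of each fixed observable approach their equilibrium values. Under an exact dynamics the probability densities converge in norm, so that eventually no measurement can detect the preparation \cite{LM}. With Gaussian noise the Cameron--Martin formula is available to compare two preparations. A noise that consists of jumps offers much less freedom.

Garbaczewski and Olkiewicz \cite{GO} studied the Cauchy case of Doob's stable Ornstein--Uhlenbeck process \cite{Doob}. From the explicit transition density they proved that it is exact. Much more is now known for finitely many degrees of freedom. An equilibrium exists precisely when the noise has a logarithmic moment \cite{SY}. Degenerate jump noise produces densities under rank conditions \cite{PZ,BK,Simon}, and couplings give convergence in total variation \cite{SW,Wang}.

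In infinite dimensions, the results on the strong Feller property and on total variation that we know of require either a Gaussian component \cite{RW} or a jump noise which is itself infinite-dimensional \cite{PSXZ,WW}. They leave out the natural case of an extended medium forced by a single source. For a Brownian source that case is understood. The strong Feller property is equivalent to null controllability \cite{DZ}, which is obtained from the M\"untz condition by the moment method \cite{FR}; see \cite{LX} for a recent treatment of the heat equation. The M\"untz condition also decides whether the relevant stochastic integrals generate the Brownian path, see \cite{AW} and the references there. For a scalar pure jump source, Hausenblas and Razafimandimby \cite{HR} derived irreducibility and the asymptotic strong Feller property from controllability assumptions. These properties give uniqueness of the equilibrium, but not exactness.

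We settle the problem for diagonal linear systems with one source. No density, symmetry or scaling of the L\'evy measure is assumed, and no gap between the rates. The answer shows that controllability is not sufficient for jump noise. The small jumps must also be numerous enough relative to the number of modes. When they are not, the system forgets nothing at all.

Several of our tools are borrowed. The alternation of control and dissipation over shrinking time windows is that of Lebeau and Robbiano \cite{LR}. Integration by parts in the jump times goes back to Carlen and Pardoux \cite{CP}, and jump times were used for finite-dimensional Ornstein--Uhlenbeck processes in \cite{BK,Simon}. Zero counting and Blaschke products are classical in the theory of exponential sums \cite{Schwartz,BE}. The new ingredients are a shift estimate that does not depend on the rates (Lemma 4), a choice of windows that loses nothing in the criterion, and the recovery argument of Section 5.

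\section{Langevin equations with linear forces and a common L\'evy noise}

Let $Z$ be a real L\'evy process with Gaussian coefficient $\sigma^2$ and L\'evy measure $\nu$, not both zero. We assume throughout that $\int_{|z|>1}\log|z|\,\nu(dz)<\infty$. Given $0<\lambda_1<\lambda_2<\dots$, consider
\begin{equation}\label{sde}
du_n(t)=-\lambda_nu_n(t)\,dt+dZ_t,\qquad u_n(0)=x_n,\qquad n\ge1 .
\end{equation}

It is convenient to count time backwards from the instant $t$ of observation. The process $Y_s=Z_t-Z_{(t-s)-}$ is a L\'evy process with the same law as $Z$. For a function $\rho$ on $[0,\infty)$ put
$$\cL\rho=\Big(\lambda_n\int_0^\infty e^{-\lambda_ns}\rho(s)\,ds\Big)_{n\ge1},\qquad \|\rho\|^2=\int_0^\infty\rho(s)^2e^{-\lambda_1s}\,ds .$$
Integration by parts gives
\begin{equation}\label{sol}
{\bf u}(t)=S_tx+\cL Y_{\cdot\wedge t},\qquad S_tx=(e^{-\lambda_nt}x_n)_{n\ge1}.
\end{equation}
As the state space we take $\cH=\{\cL\rho:\|\rho\|<\infty\}$, with $\|x\|=\inf\{\|\rho\|:\cL\rho=x\}$. It is a separable Hilbert space. Other initial states are treated in Section 6.2. The operator $S_t$ translates $\rho$ to the right by $t$, so $\|S_tx\|\le e^{-\lambda_1t/2}\|x\|$.

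The logarithmic moment passes to $\sup_{s\le1}|Y_s|$ \cite[Theorem 25.18]{Sato}. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{growth}
e^{-cs}Y_s\to0\quad(s\to\infty)\quad\mbox{for every }c>0 .
\end{equation}
Hence $\cL Y\in\cH$. Its law $\pi$ is invariant, because $\cL Y=\cL Y_{\cdot\wedge t}+S_t\cL(Y_{t+\cdot}-Y_t)$.

Let $P_t(x,\cdot)$ be the law of (\ref{sol}), and write $\dtv(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|$. If ${\bf u}(0)$ has density $f$ with respect to $\pi$, denote the density of ${\bf u}(t)$ by $T_t^*f$. As in \cite{LM,GO}, the dynamics is \emph{mixing} if $T_t^*f\to1$ weakly in $L^1(\pi)$ for every density $f$, and \emph{exact} if this convergence holds in norm. Mixing always holds. Indeed, the contraction property of $S_t$ gives $P_tg\to\int g\,d\pi$ pointwise for bounded Lipschitz $g$, and these functions are dense in $L^1(\pi)$.

We measure the activity of the noise by Pruitt's function \cite{Pruitt}, without its drift term:
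$$h(\eps)=\frac{\sigma^2}{\eps^2}+\int\min\Big(1,\frac{z^2}{\eps^2}\Big)\nu(dz),\qquad \Phi(\ell)=\int_0^\ell h(e^{-r})\,dr .$$
The function $h$ is positive and nonincreasing. Define $0=\ell_0<\ell_1<\dots$ and $h_n$ by
$$\Phi(\ell_n)=\lambda_1+\dots+\lambda_n,\qquad h_n=h(e^{-\ell_n}).$$
Then $h_n$ is nondecreasing and
\begin{equation}\label{step}
\frac{\lambda_n}{h_n}\le\ell_n-\ell_{n-1}\le\frac{\lambda_n}{h_{n-1}} .
\end{equation}
The decisive quantity is
$$\Theta=\sum_{n\ge1}\Big(\frac1{\lambda_n}+\frac1{h_n}\Big).$$

\medskip\noindent{\bf Theorem.} {\it
{\rm (a)} Let $\Theta<\infty$. For every $t>0$ the map $x\mapsto P_t(x,\cdot)$ is uniformly continuous from $\cH$ into the total variation metric, so $P_t$ is strong Feller. For every $x\in\cH$ we have $\dtv(P_t(x,\cdot),\pi)\to0$, and the dynamics is exact. If moreover $E|Z_1|^\kappa<\infty$ for some $\kappa\in(0,1]$, there are $C,c>0$ such that
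\begin{equation}\label{rate}
\dtv(P_t(x,\cdot),\pi)\le C(1+\|x\|^\kappa)e^{-ct}.
\end{equation}

{\rm (b)} Let $\Theta=\infty$. Then the path $Y$ is almost surely a Borel function of $\cL Y$. For every $t>0$ the operator $T_t^*$ is an isometry of $L^1(\pi)$, the law $P_t(x,\cdot)$ is singular to $\pi$ for $\pi$-almost every $x$, and $P_t$ is not strong Feller. In particular the dynamics is not exact.}

\medskip\noindent{\bf Remark 1}: The series has a simple reading. To correct one more mode we need one more usable jump, and a jump of size at least $e^{-\ell_n}$ takes a time of order $1/h_n$ to arrive. During this time the uncorrected modes decay by a factor of about $e^{-\lambda_n/h_n}$. By (\ref{step}), this is what makes the next, smaller jumps usable. The question is whether infinitely many such steps fit into a finite time.

\section{Exponential sums}

Let $E_M$ be the real span of $e^{-\lambda_1s},\dots,e^{-\lambda_Ms}$. We shall use Descartes' rule: a nonzero real combination of $m$ distinct exponentials has at most $m-1$ real zeros, counted with multiplicity. We also need the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ},
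$$\det[e^{a_ib_j}]_{i,j\le m}=c_m\prod_{i<j}(a_j-a_i)(b_j-b_i)\int_{U(m)}\exp\Big(\sum_{i,j}a_ib_j|U_{ij}|^2\Big)dU ,$$
where $c_m>0$ and $dU$ is the Haar probability on the unitary group.

\medskip\noindent{\bf Lemma 1.} {\it Let $g\ne0$ be a combination of $e^{-\mu_1s},\dots,e^{-\mu_ms}$, with distinct $\mu_i\ge0$, which has $m-1$ distinct real zeros $t_l$. Then

{\rm (i)} $\log|g|$ is concave on every interval free of zeros;

{\rm (ii)} $|g(s)|/\prod_l|s-t_l|$ is nonincreasing in $s$.}

\medskip\noindent{\bf Proof}: Assume $m\ge2$, the case $m=1$ being trivial. The zeros are simple, so $g'/g$ runs from $+\infty$ to $-\infty$ on each of the $m-2$ bounded gaps between them. It therefore takes each value $c$ an odd number of times on each such gap, counting multiplicity. But $g'-cg$ has at most $m-1$ zeros. So $g'/g$ is injective on every gap, bounded or not. Its infinite limits at the zeros show that it decreases, which is (i).

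The function $g$ is a multiple of $\det[e^{-\mu_is_j}]$ with $(s_1,\dots,s_m)=(t_1,\dots,t_{m-1},s)$. By the formula above, $g(s)/\prod(s-t_l)$ is a constant times a positive mixture of the functions $\exp(-s\sum_i\mu_i|U_{im}|^2)$. This gives (ii). $\Box$

\medskip\noindent{\bf Lemma 2.} {\it Let $0=\mu_0<\mu_1<\dots<\mu_N$ and $t_1>\dots>t_N$, and put $n(r)=\#\{i:t_i>r\}$. The unique function $F(s)=1+\sum_{n=1}^Na_ne^{-\mu_ns}$ that vanishes at all the $t_i$ satisfies}
$$|F(s)|\le\exp\Big(2\int_s^\infty\mu_{n(r)}\,dr\Big).$$

\noindent{\bf Proof}: Existence and uniqueness follow from Descartes' rule. Let $F_m$ be the function built from the first $m$ exponents and nodes, and let $W_m$ be the corresponding right-hand side.

The ratio $R=F_{m+1}/F_m$ extends continuously to the real line. For each $c$ the nonzero sum $F_{m+1}-cF_m=(R-c)F_m$ has at most $m+1$ zeros, and $F_m$ accounts for $m$ of them. So $R$ is injective, hence monotone. As $R(t_{m+1})=0$ and $R(\infty)=1$, we get $|F_{m+1}|\le|F_m|$ on $[t_{m+1},\infty)$. If $n(s)=m$, it follows that $|F(s)|\le|F_m(s)|$, while $W_N(s)=W_m(s)$. Since $F_0=1$, it remains to show that $|F_m|\le W_m$ on $(-\infty,t_m]$ for $m\ge1$.

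We use induction on $m$, for all choices of nodes. The function $G=F_m+F_m'/\mu_m$ has constant term $1$ and does not contain $e^{-\mu_ms}$. By Rolle's theorem it has zeros $t_i'\in(t_{i+1},t_i)$ for $i<m$. Because $t_m<t_i'<t_i$, the induction hypothesis gives $|G|\le W_m$ on $(-\infty,t_m]$. (For $m=1$ we have $G=1$.) For $s\le r\le t_m$ we have $W_m(r)=W_m(s)e^{-2\mu_m(r-s)}$. Therefore
$$|F_m(s)|=\mu_m\Big|\int_s^{t_m}e^{\mu_m(r-s)}G(r)\,dr\Big|\le W_m(s).\qquad\Box$$

The next lemma separates slow modes from fast ones without a gap condition.

\medskip\noindent{\bf Lemma 3.} {\it For $g\in E_M$ and $\Lambda>0$ there is a combination $g_0$ of the functions $e^{-\lambda_ns}$ with $\lambda_n<\Lambda$ such that}
$$\|e^{3\Lambda s/8}(g-g_0)\|_{L^2(0,\infty)}\le e^{4M}\|e^{-\Lambda s/8}g\|_{L^2(0,\infty)} .$$

\noindent{\bf Proof}: Write $f=e^{-\Lambda s/8}g=\sum_{n\le M}c_ne^{-\mu_ns}$. For each $\mu>0$, the mean of $\log\frac{x+\mu}{|x-\mu|}$ over $x\in[\Lambda/2,\Lambda]$ is less than $4$. Indeed, it is at most $\log3$ if $\mu\ge2\Lambda$, and at most $1+\log12$ otherwise. So we can fix $x$ in this interval with $\prod_n\frac{x+\mu_n}{|x-\mu_n|}\le e^{4M}$.

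Put $\hat f(\zeta)=\sum c_n/(\zeta+\mu_n)$ and $B(\zeta)=\prod(\zeta+\mu_n)/(\zeta-\mu_n)$. The product $\hat fB$ lies in the Hardy space $H^2$ of the left half-plane. On the imaginary axis $|B|=1$, and on the line ${\rm Re}\,\zeta=-x$ we have $|B|\ge e^{-4M}$. Hence the $L^2$-norm of $\hat f$ on that line is at most $e^{4M}$ times its norm on the imaginary axis.

Split $f=f_<+f_>$ according to whether $\mu_n<x$ or $\mu_n>x$. The restriction of $\hat f$ to the line is the Fourier transform of the function equal to $e^{xs}f_>$ for $s>0$ and to $-e^{xs}f_<$ for $s<0$. Plancherel's theorem gives $\|e^{xs}f_>\|_{L^2(0,\infty)}\le e^{4M}\|f\|_{L^2(0,\infty)}$. Take $g_0=e^{\Lambda s/8}f_<$. $\Box$

\section{Properties of the process ${\bf u}(t)$ when $\Theta<\infty$}

To prove part (a) we shall couple two copies of the noise so that more and more modes coincide. Below, $C$ denotes constants that depend only on $\sigma$ and $\lambda_1$.

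\subsection{Moving the jumps in one time window}

Consider a window $W=[p,p+\tau]$ with $\tau=3Kw$, where $K$ is an integer and $w\le1$. It contains $K$ \emph{slots} $[a,a+w]$, with $a=p,p+3w,\dots,p+3(K-1)w$. Let $1\le M\le K/2$. The noise in $W$ defines the increment $\Delta=Y_{p+\tau}-Y_p$ and a random element $U$ of the dual space $E_M^*$,
$$U(g)=\int_Wg(s)(Y_s-Y_p)\,ds .$$
On $E_M^*$ we use the norm
$$|v|_*=\sup\big\{|v(g)|:\ g\in E_M,\ |g(r)|\le4^{(r-p)/w}\mbox{ for all }r\ge p+\tau\big\}.$$

\medskip\noindent{\bf Lemma 4.} {\it If $0<\eps\le1$ and $w\,h(\eps)\ge10$, then for every $v\in E_M^*$ the laws of $(\Delta,U+v)$ and $(\Delta,U)$ are at total variation distance at most}
$$3e^{-K}+\frac{C^K|v|_*}{\eps w^2}.$$

\noindent{\bf Proof}: \emph{Step 1: expansion of $v$.} Select $M$ slots $J_1,\dots,J_M$, and on each $J_k$ a positive measure $m_k$ of mass $\beta_k>0$. A function annihilated by $m_k$ has a zero in $J_k$. By Descartes' rule the $m_k$ form a basis of $E_M^*$. Let $g_k\in E_M$ span the line annihilated by all $m_l$ with $l\ne k$. It has one zero $t_l$ in each $J_l$, $l\ne k$, and no other zeros. It does not depend on $m_k$. We have
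$$v=\sum_kc_km_k,\qquad c_k=\frac{v(g_k)}{m_k(g_k)} .$$
We claim that
\begin{equation}\label{coef}
|c_k|\Big(1+w\sup_{J_k}|g_k'/g_k|\Big)\le\frac{C^M|v|_*}{\beta_k}.
\end{equation}

Write $g=g_k$, $J_k=[a,a+w]$, $a^+=a+2w$ and $\psi=\log|g|$. On either side of $[a,a^+]$, the $i$-th nearest zero is at distance at least $iw$. Let $r\ge p+\tau$ and $\xi=(r-p)/w$. By Lemma 1(ii),
$$\frac{|g(r)|}{|g(a^+)|}\le\prod_l\frac{|r-t_l|}{|a^+-t_l|}\le\prod_{i=1}^M\Big(1+\frac\xi i\Big)^2\le4^{M+\xi+1}.$$
The last step follows from $\sum_{M\ge0}\binom{M+\xi}{M}2^{-M}=2^{\xi+1}$. Thus $|v(g)|\le4^{M+1}|g(a^+)|\,|v|_*$.

Lemma 1(ii) also gives $\psi'\le M/w$ on $[a,a^+]$. Put $y=\psi(a+w)-\psi(a^+)$. Then $y\ge-M$ and $\inf_{J_k}\psi\ge\psi(a^+)+y-M$. By Lemma 1(i), $\psi'\ge-y/w$ on $J_k$. Consequently
$$\Big(1+w\sup_{J_k}|\psi'|\Big)\frac{|g(a^+)|}{\inf_{J_k}|g|}\le\big(1+\max(M,y)\big)e^{M-y}\le e^{3M}.$$
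Since $|m_k(g)|\ge\beta_k\inf_{J_k}|g|$, this proves (\ref{coef}).

In what follows $b(s)=\sin(\pi(s-a)/w)$ on each slot $[a,a+w]$.

\emph{Step 2: the case $\sigma>0$.} Take any $M$ slots and $m_k(ds)=w^{-1}b(s)1_{J_k}ds$. Adding the function $\zeta=w^{-1}\sum c_kb1_{J_k}$ to the path preserves $\Delta$ and adds $v$ to $U$. By the Cameron--Martin formula and (\ref{coef}), it changes the law of the path by at most $\|\zeta'\|_{L^2}/\sigma\le C^M|v|_*w^{-3/2}$ in total variation.

\emph{Step 3: the case $\sigma=0$.} Let $Q$ be the sum of the squared jumps in one slot. Since $1-e^{-x}\ge\frac12\min(1,x)$,
$$P(Q\le\eps^2)\le e\,Ee^{-Q/\eps^2}\le e^{1-wh(\eps)/2}\le e^{-4}.$$
The slots are independent. So the probability that at least half of them have $Q\le\eps^2$ is at most $2^Ke^{-2K}\le e^{-K}$. We can therefore fix $\eta>0$ with the following property: with probability at least $1-2e^{-K}$ there are $M$ slots in each of which the jumps of modulus greater than $\eta$ have squares summing to more than $\eps^2$.

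On that event select the first $M$ such slots. Condition on the sizes $z_{ki}$ of these finitely many jumps in each $J_k$, and on all the rest of the noise, but not on their times $s_{ki}$. This fixes $\Delta$. The times are independent and uniform in their slots, and
$$U(g)={\rm const}(g)+\sum_{k,i}z_{ki}\int_{s_{ki}}^{p+\tau}g .$$
Put $Q_k=\sum_iz_{ki}^2>\eps^2$ and $q_{ki}=z_{ki}^2/Q_k$, and define
$$V_k=-Q_k^{-1/2}\sum_iz_{ki}b(s_{ki})\frac{\partial}{\partial s_{ki}},\qquad m_k=\sum_iq_{ki}b(s_{ki})\delta_{s_{ki}} .$$
Then $V_kU=Q_k^{1/2}m_k$. Using $|z_{ki}|\le Q_k^{1/2}$ and $|b'|\le\pi/w$, we find
$$|V_k\beta_k|\le\frac\pi w\beta_k,\qquad |V_kc_k|\le|c_k|\Big(\frac\pi w+\sup_{J_k}|g_k'/g_k|\Big).$$
The second bound holds because $g_k$ does not depend on the times in $J_k$ and has constant sign there. Also $E|{\rm div}\,V_k|\le\pi/w$, since the variables $b'(s_{ki})$ are independent and centred.

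Let $\delta=e^{-K}/(8M)$. If $\beta_k<2\delta$, the indices with $b(s_{ki})<4\delta$ carry at least half of the weights $q_{ki}$. As $P(b(s_{ki})<4\delta)\le4\delta$, Markov's inequality gives $P(\beta_k<2\delta)\le8\delta$. Choose a smooth $\chi_0$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $|\chi_0'|\le2$. Put $\chi=\prod_k\chi_0(\beta_k/\delta)$. Then $E(1-\chi)\le e^{-K}$ and $|V_k\chi|\le4\pi/w$, and all $\beta_k\ge\delta$ on the support of $\chi$.

Let $\varphi:E_M^*\to[0,1]$ be smooth with bounded gradient. We have
$$\partial_v\varphi(U)=\sum_kQ_k^{-1/2}c_kV_k[\varphi(U)].$$
Integration by parts in the times produces no boundary terms, because $b$ vanishes at the ends of the slots. Hence
$$E[\chi\,\partial_v\varphi(U)]=-\sum_kQ_k^{-1/2}E\big[\varphi(U)\big(\chi c_k\,{\rm div}\,V_k+\chi V_kc_k+c_kV_k\chi\big)\big].$$
By (\ref{coef}) the modulus of this is at most $MC^M|v|_*/(\eps\delta w)\le C^K|v|_*/(\eps w)$. Apply the bound to $\varphi(\cdot+\theta v)$ and integrate over $0\le\theta\le1$. We obtain
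$$|E\varphi(U+v)-E\varphi(U)|\le e^{-K}+\frac{C^K|v|_*}{\eps w}.$$
Averaging over the conditioning, and adding $2e^{-K}$ for the exceptional event, completes the proof. $\Box$

\medskip
The shifts that we shall need are small because of dissipation.

\medskip\noindent{\bf Lemma 5.} {\it Suppose that $p+\tau\le1$, $\Lambda\ge\max(8,4\lambda_1)$ and $\Lambda w\ge24$. Let $\rho$ vanish outside $[p+2\tau,\infty)$, and let $\int\rho(s)e^{-\lambda_ns}ds=0$ whenever $\lambda_n<\Lambda$. Then the functional $v(g)=\int\rho g$ on $E_M$ satisfies}
$$|v|_*\le C^Ke^{-\Lambda\tau/4}\|\rho\| .$$

\noindent{\bf Proof}: Put $q=p+\tau$. Let $g$ be as in the definition of $|v|_*$, and let $\tilde g(s)=g(q+s)$. For $s\ge0$ we have $|\tilde g(s)|\le4^{3K}e^{\Lambda s/16}$, so $\|e^{-\Lambda s/8}\tilde g\|_{L^2(0,\infty)}\le4^{3K}$. Take $\tilde g_0$ from Lemma 3. It is annihilated by $\rho(q+\cdot)$, so
$$|v(g)|=\Big|\int_\tau^\infty\rho(q+s)(\tilde g-\tilde g_0)(s)\,ds\Big|\le e^{4M}4^{3K}\,\|e^{-3\Lambda s/8}\rho(q+s)\|_{L^2(\tau,\infty)}.$$
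For $s\ge\tau$ we have $e^{-3\Lambda s/8}\le e^{-\Lambda\tau/4}e^{-\lambda_1s/2}$. So the last norm is at most $e^{-\Lambda\tau/4}e^{\lambda_1/2}\|\rho\|$. $\Box$

\subsection{A summable sequence of windows}

Assume $\Theta<\infty$, so that $\lambda_n\to\infty$. Put $N_0=2$. For $j\ge1$, let $N_j$ be the least $n\ge2N_{j-1}$ with $\lambda_n\ge2\lambda_{N_{j-1}}$, and set
$$\Lambda_j=\lambda_{N_{j-1}},\qquad K_j=2N_j,\qquad n_j=\lfloor N_j/2\rfloor .$$
Then
$$\Lambda_{j+1}\ge2\Lambda_j,\qquad n_{j+1}\ge2n_j,\qquad 2^{j+2}\le K_j\le6n_j,\qquad\lambda_{n_j}\le2\Lambda_j .$$
To see the last inequality, note that either $N_j=2N_{j-1}$ and $n_j=N_{j-1}$, or else $\lambda_{N_j-1}<2\Lambda_j$ by minimality. With a constant $A\ge72$ to be fixed below, define
$$\tau_j=A\Big(\frac{K_j}{h_{n_j}}+\frac{K_j+\ell_{n_j}}{\Lambda_j}\Big)+2^{-j},\qquad w_j=\frac{\tau_j}{3K_j},\qquad\eps_j=e^{-\ell_{n_j}} .$$

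We claim that $\sum\tau_j<\infty$. The sequences $1/h_n$ and $1/\lambda_n$ are nonincreasing and $n_j$ at least doubles at each step. Therefore
$$\sum_j\frac{n_j}{h_{n_j}}\le2\sum_n\frac1{h_n},\qquad\sum_j\frac{n_j}{\Lambda_j}\le2\sum_j\frac{n_j}{\lambda_{n_j}}\le4\sum_n\frac1{\lambda_n}.$$
If $n_j\ge n$, then $\Lambda_j\ge\lambda_n/2$. Using (\ref{step}) and the geometric growth of $\Lambda_j$, we get
$$\sum_j\frac{\ell_{n_j}}{\Lambda_j}\le\sum_n\frac{\lambda_n}{h_{n-1}}\sum_{j:\,n_j\ge n}\frac1{\Lambda_j}\le4\sum_n\frac1{h_{n-1}}<\infty .$$
This proves the claim.

Put $p_j=2\sum_{i>j}\tau_i$ and $W_j=[p_j,p_j+\tau_j]$. Then $p_j+2\tau_j=p_{j-1}$ and $p_j\to0$. By construction,
$$w_jh(\eps_j)\ge10,\quad\Lambda_jw_j\ge24,\quad 1/w_j\le K_j^2,\quad\Lambda_j\tau_j\ge A(K_j+\ell_{n_j}).$$
For all large $j$ we may thus apply Lemmas 4 and 5 in $W_j$, with $M=N_j$. Suppose that $\rho$ vanishes outside $[p_{j-1},\infty)$ and annihilates $E_{N_{j-1}}$. The distance in Lemma 4 for $v(g)=\int\rho g$ is then at most
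\begin{equation}\label{fail}
3e^{-K_j}+C^{K_j}K_j^4\,e^{\ell_{n_j}-A(K_j+\ell_{n_j})/4}\|\rho\|\le(3+\|\rho\|)e^{-K_j},
\end{equation}
provided that $A$ is large enough in terms of $C$. We fix such an $A$.

\subsection{Coupling and the strong Feller property}

We now show that for all $t\in(0,1]$ and $\delta>0$ there is $\gamma>0$ such that
\begin{equation}\label{cont}
\|x-y\|\le\gamma\quad\Longrightarrow\quad\dtv(P_t(x,\cdot),P_t(y,\cdot))\le\delta .
\end{equation}

Choose $R_0$ with $P(\sup_{s\le1}|Y_s|>R_0)\le\delta/8$, and put $R=1+2R_0$. Choose $j_0$ so that
$$p_{j_0-1}\le t,\qquad\Lambda_{j_0}\ge\max(8,4\lambda_1),\qquad\sum_{j\ge j_0}(3+R)e^{-K_j}\le\delta/4 .$$
If $\|x-y\|\le\gamma\le1/2$, we can write $S_t(x-y)=\cL\rho$, where $\rho$ vanishes outside $[t,\infty)$ and $\|\rho\|\le2\gamma$.

We construct two copies $Y,Y'$ of the noise on $[0,t]$. Outside the windows $W_j$, $j\ge j_0$, they have identical increments, sampled independently of what follows. The windows are filled in the order $j=j_0,j_0+1,\dots$, which is the order of physical time. Across each window the two total increments will be equal, so $Y-Y'$ vanishes outside the windows. Put
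$$\rho_{j_0-1}=\rho,\qquad\rho_j=\rho_{j-1}+(Y-Y')1_{W_j}.$$

At stage $j$ the function $\rho_{j-1}$ is already known. It defines $v_j(g)=\int\rho_{j-1}g$ on $E_{N_j}$. Sample a common value of $\Delta$. Given this value, take a maximal coupling of $U+v_j$ and $U'$. Then sample the two increment paths in $W_j$ from their conditional laws given $(\Delta,U)$ and $(\Delta,U')$ respectively. Given the earlier stages, each of the two paths has the correct law. Hence $Y$ and $Y'$ are both copies of the L\'evy process.

Call stage $j$ successful if $U+v_j=U'$. This means that $\rho_j$ annihilates $E_{N_j}$. The conditional probability of failure is the distance estimated in Lemma 4.

At the first stage, $|v_{j_0}|_*$ is bounded by a constant, depending on $j_0$, times $\|\rho\|$. For small $\gamma$ this stage therefore fails with probability at most $3e^{-K_{j_0}}+\delta/4$. For $j>j_0$, if stage $j-1$ was successful and $\|\rho_{j-1}\|\le R$, then (\ref{fail}) bounds the conditional probability of failure by $(3+R)e^{-K_j}$. Finally, outside an event of probability $\delta/4$ both paths are bounded by $R_0$, and then $\|\rho_j\|\le R$ for all $j$. So all stages succeed with probability at least $1-\delta$.

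On that event $\rho+(Y-Y')1_{[0,t]}=\lim_j\rho_j$ annihilates every $e^{-\lambda_ns}$. Since $Y_t=Y'_t$, this says that
$$S_tx+\cL Y_{\cdot\wedge t}=S_ty+\cL Y'_{\cdot\wedge t}.$$
In view of (\ref{sol}), we have proved (\ref{cont}).

Using the same noise for both solutions during an initial period $r$, we also obtain
\begin{equation}\label{cont2}
\|S_r(x-y)\|\le\gamma\quad\Longrightarrow\quad\dtv(P_{t+r}(x,\cdot),P_{t+r}(y,\cdot))\le\delta .
\end{equation}
This gives the uniform continuity at all positive times.

\subsection{Asymptotics: exactness and its rate}

As $\|S_r(x-y)\|\to0$, (\ref{cont2}) shows that $\dtv(P_t(x,\cdot),P_t(y,\cdot))\to0$ for all $x,y\in\cH$. Integration over $y$ with respect to $\pi$ gives $\dtv(P_t(x,\cdot),\pi)\to0$. For every density $f$, dominated convergence now yields
$$\|T_t^*f-1\|_{L^1(\pi)}\le2\int\dtv(P_t(x,\cdot),\pi)f(x)\,\pi(dx)\to0 .$$
So the dynamics is exact.

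For the rate we use Harris' theorem in the following form \cite{HMS}. Suppose that $V\ge0$ satisfies $P_tV\le C_1e^{-c_1t}V+C_2$ for all $t$, with $c_1>0$. Suppose also that for each level set $\{V\le R\}$ there is a $t$ at which $\dtv(P_t(x,\cdot),P_t(y,\cdot))\le1/2$ for all $x,y$ in that set. Then $\dtv(P_t(x,\cdot),\pi)\le C(1+V(x))e^{-ct}$.

Take $V(x)=\|x\|^\kappa$. The condition on level sets follows from (\ref{cont2}). By (\ref{sol}),
$$P_tV\le e^{-\kappa\lambda_1t/2}V+\sum_{k\ge0}e^{-\kappa\lambda_1k/2}(k+1)\,E\sup_{s\le1}|Y_s|^\kappa ,$$
and the expectation is finite by \cite[Theorem 25.18]{Sato}. This proves (\ref{rate}) and completes part (a).

\section{Properties of the process ${\bf u}(t)$ when $\Theta=\infty$}

\subsection{Recovery of the noise}

Let $Y,Y'$ be two copies of the noise on $[0,\infty)$ with $\cL Y=\cL Y'$, conditionally independent given this common value. We claim that $Y=Y'$ almost surely. The conditional law of $Y$ given $\cL Y$ is then a point mass, which is the first assertion of part (b).

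Put $D=Y-Y'$ and $\hat D(\lambda)=\int_0^\infty e^{-\lambda s}D_s\,ds$. By (\ref{growth}), $\hat D$ is analytic for ${\rm Re}\,\lambda>0$ and bounded for ${\rm Re}\,\lambda\ge\lambda_1/2$. It vanishes at every $\lambda_n$. If $\sum1/\lambda_n=\infty$, the Blaschke condition fails and $D=0$. This is the classical M\"untz argument.

We may therefore assume that $\sum1/\lambda_n<\infty$ and $\sum1/h_n=\infty$. Let $\cA=\{n\ge1:\ell_n\ge n\}$. For $n\notin\cA$,
$$\tfrac n2\lambda_{\lceil n/2\rceil}\le\Phi(\ell_n)\le\ell_nh_n\le nh_n .$$
So the terms $1/h_n$ with $n\notin\cA$ are summable, and $\sum_{n\in\cA}1/h_n=\infty$.

Fix $\lambda_0\in(0,\lambda_1)$, $T>0$ and an integer $n_*$. Starting at $T$ and moving towards $0$, lay down adjacent intervals $I_n$ of length $1/(8h_n)$, open on the left, for $n\in\cA$, $n\ge n_*$, in increasing order of $n$. Since the series diverges, finitely many of them reach $0$. We cut the last one there, so that they partition $(0,T]$.

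Call a jump in $I_n$ \emph{large} if its modulus exceeds $e^{-\ell_n}$. On $I_n$ the increment of $Y$ is the sum of its large jumps, a deterministic linear function, and a martingale $X^n$. The same holds for $Y'$, with the same linear function and a martingale $X'^n$. We record two estimates, valid for each copy separately.

The number of large jumps in $\bigcup_{m\le n}I_m$ is a Poisson variable with mean at most $n/8$. It exceeds $n/2$ with probability at most $e^{(e-1)n/8-n/2}\le e^{-n/4}$.

The variance of $X^n$ per unit time is at most $e^{-2\ell_n}h_n$. By Doob's inequality, $P(\sup|X^n|>ne^{-\ell_n})\le n^{-2}/2$.

Hence there is an event $G$ of probability at least $1-\sum_{n\ge n_*}(2e^{-n/4}+n^{-2})$ on which, for every interval $I_n$,
\begin{itemize}
\item $Y$ and $Y'$ together have at most $n$ large jumps in $\bigcup_{m\le n}I_m$;
\item $\sup|X^n-X'^n|\le2ne^{-\ell_n}$.
\end{itemize}
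The rest of the argument is pathwise on $G$.

Let $t_1>\dots>t_N$ be the times of all large jumps of the two copies. Take $F$ from Lemma 2 with $\mu_n=\lambda_n-\lambda_0$, and put
$$f(s)=e^{-\lambda_0s}F(s)=e^{-\lambda_0s}+\sum_{n=1}^Na_ne^{-\lambda_ns}.$$
We have $n(r)=0$ for $r\ge T$ and $n(r)\le m$ for $r\in I_m$. Lemma 2 and (\ref{step}) give
$$|f(s)|\le e^{-\lambda_0s}\quad(s\ge T),\qquad\sup_{I_n}|f|\le\exp\Big(2\sum_{m\le n}\frac{\lambda_m}{8h_m}\Big)\le e^{\ell_n/4}.$$
By Lemma 1(i), $|f|$ is unimodal on each interval free of zeros. So the variation of $f$ on $I_n$ is at most $2(n+1)e^{\ell_n/4}$. Its variation on $[T+k,T+k+1]$ is at most $2e^{-\lambda_0(T+k)}$.

Since $\hat D(\lambda_n)=0$ for $n\ge1$,
\begin{equation}\label{ident}
\lambda_0\hat D(\lambda_0)=-\int_0^\infty f'D\,ds=\sum_n\int_{I_n}f\,dD-f(T)D_T-\int_T^\infty f'D\,ds ,
\end{equation}
where the integrals against $dD$ are defined by integration by parts. In these integrals the large jumps contribute nothing, because $f$ vanishes at their times. The linear functions cancel. Only $X^n-X'^n$ remains, and as $\ell_n\ge n$,
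$$\Big|\int_{I_n}f\,dD\Big|\le2ne^{-\ell_n}(2n+3)e^{\ell_n/4}\le10n^2e^{-3n/4}.$$
The last two terms of (\ref{ident}) are together bounded by
$$r_T=3\sum_{k\ge0}e^{-\lambda_0(T+k)}\sup_{[T+k,T+k+1]}|D| ,$$
which does not depend on $n_*$. Thus on $G$
$$\lambda_0|\hat D(\lambda_0)|\le r_T+10\sum_{n\ge n_*}n^2e^{-3n/4}.$$

Letting $n_*\to\infty$ shows that $\lambda_0|\hat D(\lambda_0)|\le r_T$ almost surely. By (\ref{growth}), $r_T\to0$ as $T\to\infty$. So almost surely $\hat D$ vanishes at every rational $\lambda_0\in(0,\lambda_1)$. By analyticity and uniqueness of the Laplace transform, $D=0$. The claim is proved.

\subsection{Mixing without exactness}

For the stationary process, ${\bf u}(t)=\cL Y$ and ${\bf u}(0)=\cL(Y_{t+\cdot}-Y_t)$. By Section 5.1 there is a Borel map $\Psi_t$, preserving $\pi$, such that ${\bf u}(0)=\Psi_t({\bf u}(t))$ almost surely. It follows that $T_t^*f=f\circ\Psi_t$. So $T_t^*$ is an isometry, and
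$$\|T_t^*f-1\|_{L^1(\pi)}=\|f-1\|_{L^1(\pi)}\qquad\mbox{for all }t .$$

The law of $Y$ has no atoms and $\cL Y$ determines $Y$, so $\pi$ has no atoms. For $\pi$-almost every $x$, the measure $P_t(x,\cdot)$ is carried by the set $\{\Psi_t=x\}$. This set has $\pi$-measure $\pi(\{x\})=0$. Hence $P_t(x,\cdot)$ is singular to $\pi$.

Suppose that $P_t$ were strong Feller. For a dense sequence $(x_k)$, every $P_t(x,\cdot)$ would then be absolutely continuous with respect to $\sum_k2^{-k}P_t(x_k,\cdot)$. This finite measure would charge uncountably many of the disjoint sets $\{\Psi_t=x\}$, which is impossible. The Theorem is proved.

\section{Particular noises and particular spectra}

\subsection{Cauchy, stable and gamma noise}

Suppose that $h(\eps)\ge c\log^\gamma(1/\eps)$ for small $\eps$, with $\gamma>1$. Then \emph{the dynamics is exact if and only if $\sum1/\lambda_n<\infty$}. Indeed, the M\"untz condition implies $\lambda_n\ge c'n$. For large $n$ this gives $c'n^2/2\le\Phi(\ell_n)\le\ell_nh_n\le c''h_n^{1+1/\gamma}$, and so $\sum1/h_n<\infty$.

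This covers all stable noises, for which $h(\eps)$ is a multiple of $\eps^{-\alpha}$. In particular, a family of Ornstein--Uhlenbeck--Cauchy processes with one common noise is exact precisely under the M\"untz condition, and then (\ref{rate}) holds for every $\kappa<1$. Projection on the first mode returns the exactness theorem of \cite{GO}.

For the gamma process, $\nu(dz)=z^{-1}e^{-z}1_{z>0}\,dz$, we have $h(\eps)\asymp\log(1/\eps)$ and $h_n\asymp(\lambda_1+\dots+\lambda_n)^{1/2}$. Thus $\sum1/h_n$ converges exactly when $\sum(n\lambda_n)^{-1/2}$ does. For instance, the rates $\lambda_n=n\log^2(n+1)$ give an exact system under Cauchy noise. Under gamma noise the same system remembers its whole past.

For compound Poisson noise $h$ is bounded, so $\Theta=\infty$ whatever the rates.

\subsection{The heat equation with one boundary source}

Let $\lambda_n\asymp n^\beta$ with $\beta>1$. By (\ref{step}), $\sum1/h_n$ converges if and only if $\sum(\ell_n-\ell_{n-1})/\lambda_n$ does. For $n\ge2$ we have $\Phi^{\beta/(\beta+1)}\asymp\lambda_n$ on $[\ell_{n-1},\ell_n]$. Hence
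\begin{equation}\label{test}
\Theta<\infty\quad\Longleftrightarrow\quad\int_1^\infty\Phi(\ell)^{-\beta/(\beta+1)}\,d\ell<\infty .
\end{equation}

Next we enlarge the class of initial states. Suppose that $\sum1/\lambda_n<\infty$ and $\inf(\lambda_{n+1}-\lambda_n)>0$. It is classical \cite{Schwartz,FR} that there are $q_n\in L^2(0,\infty)$ with $\int_0^\infty q_ne^{-\lambda_ms}ds=\delta_{nm}$ and $\|q_n\|_{L^2}\le C_\delta e^{\delta\lambda_n}$ for every $\delta>0$. For a bounded sequence $x$ and $r>0$ we then have
$$S_rx=\cL\Big(\sum_n\lambda_n^{-1}e^{-\lambda_nr}x_nq_n\Big).$$
So $S_r$ maps $\ell^\infty$ boundedly into $\cH$. Part (a) therefore holds for all bounded initial sequences, with the supremum norm.

Consider now
$$\partial_t\vartheta=\partial_\xi^2\vartheta\quad(0<\xi<1),\qquad-\partial_\xi\vartheta(t,0)=\dot Z_t,\qquad\vartheta(t,1)=0 .$$
The coefficients $u_n=\int_0^1\vartheta\cos((n-\frac12)\pi\xi)\,d\xi$ satisfy (\ref{sde}) with $\lambda_n=(n-\frac12)^2\pi^2$.

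At each fixed time the solution lies in $L^2(0,1)$ almost surely. Indeed, the noise without its jumps larger than $1$ contributes $O(1/\lambda_n)$ to $Eu_n^2$, and each of the finitely many larger jumps contributes a square summable sequence. Since $|x_n|\le\sqrt{\lambda_n}\|x\|$ on $\cH$, we have $S_1\cH\subset\ell^2$, and so the equilibrium is also carried by $L^2(0,1)$. The argument of Section 5.2 applies in this separable space as well.

We conclude that \emph{the equation is strong Feller on $L^2(0,1)$ if and only if it is exact, and that this happens if and only if}
$$\int_1^\infty\Phi(\ell)^{-2/3}\,d\ell<\infty .$$
If $\sigma=0$ and $\nu(|z|>\eps)\asymp\log^\gamma(1/\eps)$, then $\Phi(\ell)\asymp\ell^{1+\gamma}$, and the condition reads $\gamma>1/2$. For $\gamma\le1/2$, a single temperature profile in equilibrium determines the time and size of every jump that has ever entered the rod. The corresponding deterministic system is null controllable in any time \cite{FR}. So the Gaussian equivalence between null controllability and the strong Feller property fails, even for noises with infinitely many jumps in every interval.

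\subsection{Limitations}

The rates must be real and the source one-dimensional, since the proofs rely on counting real zeros of scalar exponential sums. We have not determined the best constant $c$ in (\ref{rate}). The recovery in part (b) uses all the modes with unlimited precision, and we make no claim about its stability under measurement errors.

\end{document}
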